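# Shifted Poisson and symplectic structures via a fixed-point equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $n$-shifted symplectic structures and non-degenerate $n$-shifted Poisson structures on a derived Artin $N$-stack form equivalent spaces. The Poisson structure is the unique solution of an explicit recursion, and its Jacobi identities follow from that uniqueness.

## Introduction

Shifted symplectic structures were defined in [PTVV]. Their equivalence with non-degenerate shifted Poisson structures was proved by Pridham [Pri2, Theorem 3.33] and, in a different formalism, in [CPTVV, Theorem 3.2.4]. The latter proof uses formal localisation and a Darboux lemma. The former compares towers of obstructions, as do its later variants [Pri3, MS]. When there is no internal differential, the correspondence is the Legendre transform of [KV]. A non-commutative Legendre transform is built by successive lifting in [KTV].

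We prove Pridham's theorem, with his definitions, using neither obstruction theory nor a Darboux lemma. He calls a closed form $\omega$ and a Poisson structure $\pi$ compatible when
$$\mu(\omega,\pi)-\sigma(\pi)=\delta h+[\pi,h]$$
for some $h$. Classically this reads $\pi^\sharp\omega^\sharp\pi^\sharp=\pi^\sharp$. For fixed $\pi$ the equation is linear. The difficulty is to solve it for $\pi$, together with the Maurer–Cartan equation $\delta\pi+\frac12[\pi,\pi]=0$.

Our observation is that the Maurer–Cartan equation need not be imposed. The guiding fact is that if a vector field has exactly one zero, then any vector field commuting with it vanishes there. On the affine space of *all* polyvectors with given bivector part, the vector field $\mu(\omega,-)-\sigma$ commutes with the Maurer–Cartan vector field. After we add an explicit commutator, it becomes unitriangular, and so has exactly one zero. That zero is automatically Poisson. This parametrises all compatible extensions of the bivector data by an affine space, and the equivalence follows.

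Several ingredients are borrowed. Lemma 1.4, Lemma 1.7(a,b), Proposition 1.10 and the linear algebra in weight $2$ correspond to steps in [Pri2]. So do the truncation filtration in Lemma 1.2 and the contraction in Proposition 3.4. All are proved here. Replacing a Maurer–Cartan problem by a fixed-point problem is in the spirit of Kuranishi's method, as in [Get, Lemma 4.6] and [Ban, Theorem 1.13].

Section 1 treats a single stacky CDGA, the main step being Proposition 1.8. One duality statement, Lemma 1.2, handles all tensor powers of the cotangent complex. Section 2 makes the constructions strictly functorial on étale diagrams. Section 3 applies this to Artin stacks and ends with the main result, Theorem 3.5. Beyond standard homotopical algebra and descent, we quote only two facts about simplicial presentations of stacks, stated in §3.1.

Throughout, $n$ is an integer and $R$ is a non-negatively graded chain CDGA over $\mathbb Q$. Algebras, forms and polyvectors are taken relative to $R$.

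## 1. The correspondence on stacky derived affines

### 1.1. Stacky CDGAs and their modules

A bicomplex $V=\bigoplus V^i_j$ has a cochain differential $\partial$ raising $i$ and a chain differential lowering $j$. Its *rows* are the chain complexes $V^i$. Degrees and signs refer to the total degree $i-j$, and $\delta$ is the total differential. Shifts preserve the row index. We write $V^{\ge r}$ for the subcomplex of rows $i\ge r$, and $V^\#$ for $V$ with $\partial$ forgotten.

A *stacky CDGA* is a commutative $R$-algebra $A$ in bicomplexes, with $A^i=0$ for $i<0$. We use the projective model structure, whose fibrations are surjections and whose weak equivalences are rowwise quasi-isomorphisms.

For $A$-modules $M,M'$, let $\mathcal Hom_A(M,M')$ be the bicomplex of bihomogeneous $A$-linear maps. Let $\widehat{\mathrm{Hom}}_A(M,M')$ be the complex whose elements of degree $m$ are formal series
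$$\sum_i f^i,\qquad f^i\in\mathcal Hom_A(M,M')^i_{i-m},\qquad f^i=0\text{ for }i\ll0.$$
Such series can be composed and tensored, so $A$-modules form a symmetric monoidal dg category. Homotopies of modules refer to this dg category. Put
$$\widehat{\mathrm{Tot}}\,M=\widehat{\mathrm{Hom}}_A(A,M),\qquad \bar M=M\otimes_AA^0,\qquad |M|=\widehat{\mathrm{Tot}}\,\bar M.$$

**Definition 1.1.** An $A$-module $M$ is *bounded* if $M^\#$ is cofibrant over $A^\#$, the rows $M^i$ vanish for $i\ll0$, and the rows $\bar M^i$ are acyclic for $i\gg0$.

Bounded modules are stable under shifts, tensor products, summands and base change.

**Lemma 1.2.** *The assignment $M\mapsto|M|$ is a symmetric monoidal functor from the homotopy category of bounded modules to the derived category of $A^0$. It reflects isomorphisms, evaluation maps of dualities, and coevaluation maps of dualities.*

*Proof.* First let $A=A^0$. For large $r$, the rows of $M^{\ge r}$ are cofibrant and acyclic, so they have a contraction $s$. Then $[\delta,s]=1+[\partial,s]$ is invertible by a geometric series, so $M^{\ge r}$ is contractible. Hence $M$ is homotopy equivalent to $M/M^{\ge r}$. This quotient has finitely many rows, so in the dg category it is isomorphic to its total complex placed in row $0$, which is cofibrant. Thus $|-|$ is a monoidal equivalence in this case.

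In general, $|-|$ is base change to $A^0$ followed by this equivalence. Morphisms $M_1\to M_2$, $M_1\otimes M_2\to A$ and $A\to M_2\otimes M_1$ induce, respectively,
$$\widehat{\mathrm{Hom}}(M_2,Q)\to\widehat{\mathrm{Hom}}(M_1,Q)\quad\text{and}\quad \widehat{\mathrm{Hom}}(M,M_2\otimes Q)\rightleftarrows\widehat{\mathrm{Hom}}(M_1\otimes M,Q).$$
Each of the three properties says that the relevant map is a quasi-isomorphism for all bounded $M$ and all $Q$ with rows bounded below. If the property holds over $A^0$, we have this whenever $Q$ is an $A^0$-module.

All these functors have the form $\Phi(Q)=\widehat{\mathrm{Hom}}(M,M'\otimes Q)$ with $M,M'$ bounded. They are exact, so we also have a quasi-isomorphism for every $Q/Q^{\ge r}$. It remains to show that $\operatorname{holim}_r\Phi(Q^{\ge r})$ is acyclic.

Filter $Q'=M'\otimes Q^{\ge r}$ by rows. This gives $\mathcal Hom(M,Q')^i$ a complete filtration with quotients $\mathrm{Hom}_{A^0}(\bar M^{t-i},Q'^{\,t})$. These are all acyclic when $i<r-k$, for a constant $k$ depending only on $M$ and $M'$. We may therefore replace $\Phi(Q^{\ge r})$ by its subcomplex of series starting in row $r-k$. On the product of these subcomplexes, $1-\mathrm{shift}$ is invertible by a geometric series. So their homotopy limit is acyclic. ∎

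### 1.2. Poisson structures, closed forms and compatibility

For the rest of this section, fix $A$ with $\Omega^1_A$ bounded. Put $U=\Omega^1_A[-1]$ and $W=\Omega^1_A[n+1]$. Forms and polyvectors of *weight* $p$ are the elements of
$$\mathrm{DR}_p=\widehat{\mathrm{Tot}}\,\mathrm{Sym}^p_AU,\qquad \mathrm{Pol}_p=\widehat{\mathrm{Hom}}_A\big((W^{\otimes p})^{\Sigma_p},A\big).$$
For any CDGA $\Lambda$ over $\mathbb Q$, set
$$\mathrm{DR}_\Lambda=\prod_p\Lambda\otimes\mathrm{DR}_p,\qquad \mathrm{Pol}_\Lambda=\prod_p\Lambda\otimes\mathrm{Pol}_p,$$
and include the differential of $\Lambda$ in $\delta$. Subscripts on elements denote weight components, and $F^p$ is the part of weight at least $p$. The de Rham differential $d$ has weight $1$. The Schouten bracket has weight $-1$ and degree $-n-1$.

**Definition 1.3.** For an arbitrary $\pi\in F^2\mathrm{Pol}_\Lambda^{n+2}$, put
$$\kappa(\pi)=\delta\pi+\tfrac12[\pi,\pi],\qquad \delta_\pi=\delta+[\pi,-],\qquad \sigma(\pi)=\sum_p(p-1)\pi_p.$$
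Let $\mu(-,\pi)\colon\mathrm{DR}_\Lambda\to\mathrm{Pol}_\Lambda$ be the $\Lambda$-algebra map given termwise by
$$\mu(a\,df_1\cdots df_q,\pi)=a[\pi,f_1]\cdots[\pi,f_q].$$
Call $\pi$ *Poisson* if $\kappa(\pi)=0$. Call $\omega\in F^2\mathrm{DR}_\Lambda^{n+2}$ *pre-symplectic* if $(d+\delta)\omega=0$.

Only finitely many terms contribute to each weight and row of $\mu(\omega,\pi)$, so $\mu$ is well defined.

**Lemma 1.4.** *If $\pi$ is Poisson, then $\mu(-,\pi)$ intertwines $d+\delta$ with $\delta_\pi$, and $\delta_\pi\sigma(\pi)=0$.*

*Proof.* The two composites in the first claim are derivations along $\mu(-,\pi)$. They agree on $a\in A$ by definition, and both kill $(d+\delta)a$ because $\delta_\pi^2=0$. These elements generate topologically. For the second claim, $\sigma$ is a derivation of the bracket commuting with $\delta$, so $\delta_\pi\sigma(\pi)=\sigma(\kappa(\pi))=0$. ∎

**Definition 1.5.** A *compatible triple* over $\Lambda$ consists of a pre-symplectic $\omega$, a Poisson $\pi$, and an element $h\in F^2\mathrm{Pol}^{n+1}_\Lambda$ with
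$$\mu(\omega,\pi)-\sigma(\pi)=\delta_\pi h.$$
Taking $\Lambda$ to be the algebras $\Omega(\Delta^m)$ of polynomial forms on simplices gives simplicial sets $\mathrm{PreSp}$, $\mathcal P$ and $\mathrm{Comp}$ of pre-symplectic structures, Poisson structures and compatible triples. The suffix $/F^3$ denotes the same constructions modulo $F^3$.

A map to one of these spaces from a finite simplicial set $S$ is a structure over $\Omega(S)$. We recall Hinich's theorem that surjections of nilpotent DGLAs induce Kan fibrations of Maurer–Cartan spaces [Get, Proposition 4.7]. Passing to the limit, the same holds for the weightwise surjections used below.

In [Pri2], $\mathrm{Comp}$ is defined as the homotopy vanishing locus of $\mu-\sigma$, which takes values in the bundle $T\mathcal P=\{(\pi,b):\delta_\pi b=0\}$. Definition 1.5 is a model for this locus. Indeed, the space of pairs $(\pi,h)$ is the product of $\mathcal P$ with a contractible space. The map $(\pi,h)\mapsto(\pi,\delta_\pi h)$ is a Kan fibration, since it is induced by the surjection of coefficients $\mathbb Q[t,dt]/(t,dt)^2\to\mathbb Q[t]/t^2$. So it replaces the zero section by a fibration, and $\mathrm{Comp}$ is its pullback along $\mu-\sigma$.

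### 1.3. Non-degeneracy

**Definition 1.6.** A $\delta$-cocycle $\pi_2\in\mathrm{Pol}_2^{n+2}$ or $\omega_2\in\mathrm{DR}_2^{n+2}$ is *non-degenerate* if $|\Omega^1_A|$ is perfect over $A^0$ and the induced map between $|\Omega^1_A|[n]$ and $|\Omega^1_A|^\vee$ is a quasi-isomorphism. Imposing this on $\pi_2$ at the vertices defines unions of components $\mathcal P^{\rm nd}\subset\mathcal P$ and $\mathrm{Comp}^{\rm nd}\subset\mathrm{Comp}$. Imposing it on $\omega_2$ defines $\mathrm{Sp}\subset\mathrm{PreSp}$.

Identify $U[n+2]$ with $W$ so that $[-,f]$ is contraction with $df$. Then $\pi_2$ gives a pairing $e\colon U\otimes W\to A$, with $e(df\otimes w)=[\pi_2,f](w)$. Polarising $\omega_2$ gives a copairing $c\colon A\to W\otimes U$. The dualisable objects of the derived category are the perfect complexes. So by Lemma 1.2, non-degeneracy says exactly that $e$ is an evaluation map, or that $c$ is a coevaluation map.

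Over any $\Lambda$, let $\nu$ be the derivative at $\pi_2$ of the quadratic map $\mu(\omega_2,-)$. For $\omega_2=a\,df\,dg$ and $b$ of degree $n+2$,
$$\nu(b)=a[b,f][\pi_2,g]+a[\pi_2,f][b,g].$$
Thus $\nu$ is a weight-preserving chain map. It precomposes each argument of a polyvector in turn with
$$\phi=(1\otimes e)(c\otimes1)\colon W\to W$$
and adds the results. We also have
$$\mu(\omega_2,\pi_2)(w,w')=\pi_2(\phi w,w')=\pi_2(w,\phi w').\tag{1}$$
Indeed, for $\omega_2=a\,df\,dg$ all three expressions are signed sums of the same two monomials, and Euler's identity $\nu(\pi_2)=2\mu(\omega_2,\pi_2)$ forces the signs to agree.

**Lemma 1.7.** *Take $\Lambda=\mathbb Q$.*

*(a) If $\pi_2$ is non-degenerate, then each $\mu(-,\pi_2)\colon\mathrm{DR}_p\to\mathrm{Pol}_p$ is a quasi-isomorphism.*

*(b) If moreover $\mu(\omega_2,\pi_2)$ is cohomologous to $\pi_2$, then $\omega_2$ is non-degenerate and $\nu$ acts on $\mathrm H^*\mathrm{Pol}_p$ as multiplication by $p$.*

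*(c) The relation in (b) is a bijection between the non-degenerate classes in $\mathrm H^{n+2}\mathrm{Pol}_2$ and those in $\mathrm H^{n+2}\mathrm{DR}_2$.*

*Proof.* If $e$ is an evaluation map, so is $e^{\otimes p}$. Taking $\Sigma_p$-invariants gives (a).

By (1), the relation in (b) says that $e(1\otimes\phi)\simeq e$. Since $e$ is an evaluation map, this is equivalent to $\phi\simeq1$, that is, to $c$ being the coevaluation belonging to $e$. This gives (b).

Evaluations and coevaluations determine each other, and the inverse of a graded-symmetric form is graded-symmetric. This gives (c). ∎

### 1.4. The fixed-point equation

**Proposition 1.8.** *Let $\omega$ be pre-symplectic over $\Lambda$, and let $(\omega_2,\pi_2,h_2)$ be a compatible triple modulo $F^3$. Suppose given $\Lambda$-linear operators $K$ of degree $-1$ on the complexes $\Lambda\otimes\mathrm{Pol}_p$, with*
$$K=0\quad(p=2),\qquad \delta K+K\delta=p-\nu\quad(p\ge3).$$
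*Then $(\pi,h)\mapsto h+K\pi$ is a bijection from the set of compatible triples $(\omega,\pi,h)$ extending these data onto $h_2+F^3\mathrm{Pol}^{n+1}_\Lambda$.*

*Proof.* Fix $u\in h_2+F^3\mathrm{Pol}^{n+1}_\Lambda$. For any $\pi\in\pi_2+F^3\mathrm{Pol}^{n+2}_\Lambda$, Poisson or not, put
$$V(\pi)=\mu(\omega,\pi)-\sigma(\pi)-\delta_\pi(u-K\pi)+K\kappa(\pi).\tag{2}$$
The triple $(\omega,\pi,u-K\pi)$ is compatible exactly when $\kappa(\pi)=0$ and $V(\pi)=0$. So it suffices to show that $V$ has a unique zero and that this zero is Poisson.

*There is a unique zero.* Expanding (2) gives
$$V(\pi)=\mu(\omega,\pi)-\sigma(\pi)+\sum_{p\ge3}(p-\nu)\pi_p-\delta u-[\pi,u-K\pi]+\tfrac12K[\pi,\pi].\tag{3}$$
The weight $2$ part is $\mu(\omega_2,\pi_2)-\pi_2-\delta h_2=0$. In weight $p\ge3$, the brackets involve only $\pi_2,\dots,\pi_{p-1}$. The same is true of $\mu(\omega,\pi)$, apart from the term $\nu\pi_p$. Since $\nu-(p-1)+(p-\nu)=1$, we obtain
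$$V(\pi)_p=\pi_p+(\text{an expression in }\pi_2,\dots,\pi_{p-1}).$$
Hence $V$ has exactly one zero $\pi$, and this remains true over every $\Lambda$-algebra.

*The zero is Poisson.* Adjoin to $\Lambda$ a variable $\epsilon$ of degree $-1$ with $\delta\epsilon=1$, and put
$$\tilde\pi=\pi-\epsilon\,\kappa(\pi).$$
This has weight $2$ part $\pi_2$, because $\delta\pi_2=0$. It is Poisson over $\Lambda[\epsilon]$, because
$$\kappa(\tilde\pi)=\kappa(\pi)-\kappa(\pi)+\epsilon\,\delta_\pi\kappa(\pi)=0$$
by the Bianchi identity. So $V(\tilde\pi)$ is a $\delta_{\tilde\pi}$-cocycle, by (2) and Lemma 1.4.

Formula (3) never applies $\delta$ to the unknown, so it commutes with setting $\epsilon=0$. Therefore $V(\tilde\pi)=\epsilon w$ for some $w\in\mathrm{Pol}_\Lambda$. Now
$$0=\delta_{\tilde\pi}(\epsilon w)=w-\epsilon\,\delta_{\tilde\pi}w$$
forces $w=0$. Thus $\pi$ and $\tilde\pi$ are both zeros of $V$ over $\Lambda[\epsilon]$. By uniqueness they are equal, so $\kappa(\pi)=0$. ∎

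**Remark 1.9.** With $u=h_2$, equation (3) is an explicit recursion for a Poisson structure compatible with $\omega$. It begins
$$\pi_3=-\mu(\omega_3,\pi_2)+[\pi_2,h_2]-\tfrac12K[\pi_2,\pi_2].$$
When $\delta$, $K$ and $u$ vanish, it is the equation for the Legendre transform in [KV].

### 1.5. The equivalence

We will use the following elementary fact. Let $E,E'$ be complexes over $\mathbb Q$ and let $\Lambda=\Omega(\Delta^m)$. Evaluation at a vertex gives a quasi-isomorphism $\mathrm{Hom}(E,\Lambda\otimes E')\to\mathrm{Hom}(E,E')$. Hence:

$(*)$ *A $\Lambda$-linear chain map $\Lambda\otimes E\to\Lambda\otimes E'$ is determined up to $\Lambda$-linear homotopy by its effect on cohomology at one vertex.*

**Proposition 1.10.** *The projection $\mathrm{Comp}^{\rm nd}\to\mathcal P^{\rm nd}$ is a trivial Kan fibration. The same holds modulo $F^3$.*

*Proof.* Take an $m$-simplex $\pi$ of $\mathcal P^{\rm nd}$, and put $\Lambda=\Omega(\Delta^m)$. Let $C$ be the cocone of $\mu(-,\pi)\colon F^2\mathrm{DR}_\Lambda\to F^2\mathrm{Pol}_\Lambda$, with differential
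$$d_C(\omega,h)=\big((d+\delta)\omega,\ \mu(\omega,\pi)-\delta_\pi h\big).$$
Lifts of $\pi$ are the solutions of $d_Cx=(0,\sigma(\pi))$, and the right-hand side is a cocycle.

By Lemma 1.7(a) and $(*)$, each $\mathrm{gr}_F^pC$ is $\Lambda$-linearly contractible. By completeness, the subcomplex $C'\subset C$ of elements vanishing on $\partial\Delta^m$ is acyclic. Given a solution on $\partial\Delta^m$, extend it arbitrarily to $\Delta^m$. The error is a cocycle of $C'$, so it can be removed by adding an element of $C'$. The same argument applies modulo $F^3$. ∎

**Corollary 1.11.** *The projections $\mathrm{Sp}\leftarrow\mathrm{Comp}^{\rm nd}\to\mathcal P^{\rm nd}$ are weak equivalences.*

*Proof.* Only the first remains. It exists by Lemma 1.7(b), and factors as
$$\mathrm{Comp}^{\rm nd}\xrightarrow{\ \alpha\ }\mathrm{Sp}\times_{\mathrm{Sp}/F^3}(\mathrm{Comp}^{\rm nd}/F^3)\xrightarrow{\ \beta\ }\mathrm{Sp}.$$

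Take an $m$-simplex of the middle space. Lemma 1.7(b) and $(*)$ supply operators $K$ over $\Omega(\Delta^m)$. By Proposition 1.8, lifts of the simplex are parametrised by $F^3\mathrm{Pol}^{n+1}_{\Omega(\Delta^m)}$, and lifts of its boundary by $F^3\mathrm{Pol}^{n+1}_{\Omega(\partial\Delta^m)}$, compatibly with restriction. Restriction of forms is surjective, so $\alpha$ is a trivial Kan fibration.

The map $\mathrm{Sp}\to\mathrm{Sp}/F^3$ is a Kan fibration. So $\beta$ is a weak equivalence provided that $\mathrm{Comp}^{\rm nd}/F^3\to\mathrm{Sp}/F^3$ is one. Compose the latter with a section from Proposition 1.10 to get
$$g\colon\mathcal P^{\rm nd}/F^3\to\mathrm{Sp}/F^3.$$
By Lemma 1.7(c), $g$ is bijective on components.

For $k>0$, the $k$th homotopy groups are $\mathrm H^{n+2-k}\mathrm{Pol}_2$ and $\mathrm H^{n+2-k}\mathrm{DR}_2$. Suppose that $g_*b=a$, at base points $\pi_2$ and $\omega_2$. The corresponding families over $S^k$ have classes $\pi_2+tb$ and $\omega_2+ta$, where $t$ generates $\mathrm H^k(S^k)$. Their compatibility gives $\mu(a,\pi_2)+\nu b=b$. Here $\nu=2$, so $b=-\mu(a,\pi_2)$. Thus $g_*$ is bijective by Lemma 1.7(a). ∎

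## 2. The correspondence on étale diagrams

A map $A\to B$ of stacky CDGAs with bounded $\Omega^1$ is *formally étale* if $|\Omega^1_A|\otimes^{\mathbf L}_{A^0}B^0\to|\Omega^1_B|$ is a quasi-isomorphism. By Lemma 1.2, the map $\Omega^1_A\otimes_AB\to\Omega^1_B$ is then a homotopy equivalence.

Let $I$ be a poset in which each set $I_{\ge i}$ is finite. Let $A$ be an $I$-diagram of stacky CDGAs with bounded $\Omega^1$ and formally étale transition maps. Assume that $A$ is Reedy fibrant, meaning that each map $A(j)\to\lim_{k>j}A(k)$ is surjective. Call its kernel $J(j)$.

**Definition 2.1.** Let $\mathrm{Pol}_p(i)$ be the complex of families $(b_j)_{j\ge i}$, with $b_j\in\mathrm{Pol}_p(A(j))$, which commute with the transition maps when regarded as multiderivations.

The product, the bracket, and contraction $\mu$ with forms on $A(i)$ all act componentwise on these families. Forgetting components makes everything strictly functorial in $i$.

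**Lemma 2.2.** *The projection $\mathrm{Pol}_p(i)\to\mathrm{Pol}_p(A(i))$ is a quasi-isomorphism.*

*Proof.* For a diagram $M$ of bounded modules on $I_{\ge i}$, let $E(M)$ be the complex of compatible families in $\prod_j\widehat{\mathrm{Hom}}_{A(j)}(M(j),A(j))$. Each $M(j)$ is projective as a bigraded module. So removing minimal elements of the poset one at a time gives a finite filtration of $E(M)$ with quotients $\widehat{\mathrm{Hom}}_{A(j)}(M(j),J(j))$. Hence $E$ sends objectwise homotopy equivalences to quasi-isomorphisms.

Take $M(j)=(\Omega^1_{A(j)}[n+1]^{\otimes p})^{\Sigma_p}$ and apply $E$ to the homotopy equivalences $M(i)\otimes_{A(i)}A(j)\to M(j)$. The result is the stated projection. ∎

Define $\mathrm{Sp}(i)$, $\mathrm{Comp}^{\rm nd}(i)$ and $\mathcal P^{\rm nd}(i)$ as in §1, using $\mathrm{DR}_p(A(i))$ and $\mathrm{Pol}_p(i)$, and testing non-degeneracy on $A(i)$. Base change and homotopy equivalence preserve dualities, so these are functors on $I$. Write $\mathrm{Sp}(A,n)$, $\mathrm{Comp}(A,n)^{\rm nd}$ and $\mathcal P(A,n)^{\rm nd}$ for their homotopy limits.

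**Corollary 2.3.** *The projections $\mathrm{Sp}(A,n)\leftarrow\mathrm{Comp}(A,n)^{\rm nd}\to\mathcal P(A,n)^{\rm nd}$ are weak equivalences.*

*Proof.* Sections 1.4 and 1.5 use only the weight-graded operations and Lemmas 1.4 and 1.7. Lemma 1.4 holds for families, since it holds componentwise. Lemma 1.7 concerns only cohomology, so it holds for families by Lemma 2.2. Thus Corollary 1.11 applies at every $i$, and we pass to homotopy limits. ∎

**Remark 2.4.** These are the spaces of [Pri2]. For each of the three constructions $G$, an $\infty$-functor $\mathbf RG$ is defined in [Pri2, §§2.1, 3.4] by specifying its Grothendieck construction. The simplices of that construction are strings of surjections between cofibrant algebras, equipped with compatible families of $G$-structures.

Suppose each $A(i)$ is cofibrant. The transition maps are surjective by Reedy fibrancy, and an element of $G(i_0)$ restricts to a compatible family on every string $A(i_0)\to\dots\to A(i_m)$. This is a map of Grothendieck constructions, and so a transformation $G(-)\to\mathbf RG\circ A$ commuting with the projections. Its components $G(i)\to G(A(i))$ are identities for $G=\mathrm{Sp}$. By Corollary 1.11 and the proof of Corollary 2.3, they are weak equivalences in the other two cases.

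## 3. The correspondence on derived Artin stacks

### 3.1. Hypergroupoids

For a simplicial derived affine $Y$ and a finite simplicial set $S$, write $Y(S)$ for the derived affine of maps $S\to Y$. A *DG Artin $N$-hypergroupoid* is a Reedy fibrant $Y$ whose horn maps $Y_m\to Y(\Lambda^m_k)$ are smooth surjections, and are weak equivalences for $m>N$. Write $Y^\sharp$ for the associated stack. We quote two facts from [Pri1, §§4, 6 and 7, especially Corollary 7.14].

1. Every strongly quasi-compact derived Artin $N$-stack is $Y^\sharp$ for some DG Artin $N$-hypergroupoid $Y$.
2. For every such $Y$, the natural map $\mathbb L_{Y^\sharp}|_{Y_0}\to\operatorname{holim}_{m\in\Delta}\big(\Omega^1_{Y_m}|_{Y_0}\big)$ is a quasi-isomorphism. Restriction to $Y_0$ is along the degeneracies.

Dold–Kan denormalisation, with the shuffle product, is a functor $D$ from stacky CDGAs to cosimplicial chain CDGAs. It preserves surjections and rowwise quasi-isomorphisms. Its left adjoint $D^*$ therefore sends Reedy cofibrant objects to cofibrant objects. Also $(D^*C)^0=C^0$.

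Fix $\mathfrak X=X^\sharp$ as in the first fact. Following [Pri2], put
$$(X^{\Delta^j})_m=X(\Delta^m\times\Delta^j),\qquad B(j)=D^*O(X^{\Delta^j}).$$
Then $B$ is a cosimplicial stacky CDGA with $B(j)^0=O(X_j)$.

**Lemma 3.1.** *Each $B(j)$ is cofibrant with bounded $\Omega^1$, and $|\Omega^1_{B(j)}|\simeq\mathbb L_{\mathfrak X}|_{X_j}$ naturally in $j$. In particular, the structure maps of $B$ are formally étale.*

*Proof.* The object $Y=X^{\Delta^j}$ is Reedy fibrant, so $B(j)$ is cofibrant, and hence so is $(\Omega^1_{B(j)})^\#$. The inclusion $\Lambda^m_k\times\Delta^j\subset\Delta^m\times\Delta^j$ is a finite composite of horn attachments. These have dimension at least $m$, since the source contains the $(m-2)$-skeleton. Thus $Y$ is an $N$-hypergroupoid.

The natural maps $X(S)\to\mathfrak X^S\simeq\mathfrak X$, for contractible $S$, augment $Y$ over $\mathfrak X$. They identify $Y^\sharp$ with $\mathfrak X$, because $X\to Y$ is a simplicial homotopy equivalence.

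Let $M$ be a bicomplex of $O(Y_0)$-modules in non-negative rows. By adjunction, derivations $B(j)\to M$ correspond to derivations $O(Y)\to DM$. Hence $\bar\Omega^1_{B(j)}$ is the normalisation of the cosimplicial module $m\mapsto\Omega^1_{Y_m}|_{Y_0}$.

For $m>0$, row $m$ of this normalisation is the quotient by the images of the cofaces $\partial^1,\dots,\partial^m$, namely $\Omega^1_{Y_m/Y(\Lambda^m_0)}|_{Y_0}$. This is acyclic for $m>N$, which proves boundedness. The second quoted fact identifies the total complex with $\mathbb L_{\mathfrak X}|_{X_j}$. ∎

### 3.2. Global structures

**Lemma 3.2.** *There is a homotopy initial functor $I\to\Delta$ from a poset in which each $I_{\ge i}$ is finite.*

*Proof.* This is a standard subdivision. Let $P$ be the poset of non-empty finite subsets of $\mathbb N$, with its evident functor to $\Delta$. The comma category over $[m]$ is the face poset of the simplicial complex whose simplices are the graphs of monotone maps $S\to[m]$, for $S\in P$. Any finite subcomplex is coned off by a vertex $(s,m)$ with $s$ large. So $P\to\Delta$ is homotopy initial.

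Let $I$ be the poset of non-empty finite chains in $P$, ordered by reverse inclusion. Send each chain to its least element. The comma poset over $S$ retracts onto the subdivision of $P_{\le S}$, by intersecting chains with $P_{\le S}$. This is contractible, so $I\to P$ is also homotopy initial. ∎

Pull $B$ back to $I$, and choose an objectwise trivial cofibration from it to a Reedy fibrant diagram $A$. This changes $\bar\Omega^1$ only by rowwise quasi-isomorphisms, so $A$ satisfies the hypotheses of §2.

**Definition 3.3.** For each of the three constructions $G=\mathrm{Sp},\ \mathrm{Comp}^{\rm nd},\ \mathcal P^{\rm nd}$, put $G(\mathfrak X,n)=G(A,n)$.

By Remark 2.4 and Lemma 3.2, this space is $\operatorname{holim}_{j\in\Delta}\mathbf RG(B(j))$, which is the definition in [Pri2]. We next check that the symplectic side is the usual one.

**Proposition 3.4.** *The space $\mathrm{Sp}(\mathfrak X,n)$ is naturally equivalent to the space of $n$-shifted symplectic structures of [PTVV].*

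*Proof.* Let $\Delta_*\subset\Delta$ consist of the maps preserving $0$. For a cosimplicial algebra $C$, the graded algebra $(D^*C)^\#$ is a functor of $C|_{\Delta_*}$. Indeed, the $\Delta_*$-structure and the product on a denormalisation do not involve $\partial$, so there is an analogous adjunction between $\Delta_*$-algebras and graded algebras. The two left adjoints agree after forgetting $\partial$, because both preserve colimits and send the free algebra on a module to the free algebra on its normalisation.

For $t\colon[j]\to[1]$, consider the self-map $(a,b)\mapsto(t(b)a,b)$ of $\Delta^m\times\Delta^j$. These maps are natural in $[m]\in\Delta_*$ and in $([j],t)$. They therefore give a cosimplicial homotopy between the identity of $B^\#$ and its projection onto row $0$. Any functor preserves such homotopies. So for $i>0$, the cosimplicial complexes $(\Omega^p_B)^i$ and $(\bar\Omega^p_B)^i$ are contractible.

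The filtrations by rows and weights are complete. Projection to row $0$ thus gives quasi-isomorphisms
$$\operatorname{holim}_jF^2\mathrm{DR}(B(j))\to\operatorname{holim}_jF^2\mathrm{DR}(X_j),\qquad \operatorname{holim}_j|\Omega^2_{B(j)}|\to\operatorname{holim}_j\Omega^2_{X_j}.$$
By descent, the target of the first map is the complex of closed $2$-forms on $\mathfrak X$ in the sense of [PTVV, §1.2]. So the spaces of pre-symplectic structures agree.

By Lemmas 1.2 and 3.1, the second map is the pullback $\mathbf R\Gamma(\mathfrak X,\Lambda^2\mathbb L_{\mathfrak X})\to\operatorname{holim}_j\Omega^2_{X_j}$. The $2$-form on $\mathfrak X$ underlying $\omega$ therefore restricts on $X_j$ to the image of $\omega_2$ in $|\Omega^2_{B(j)}|$. Perfectness and non-degeneracy can be tested on the $X_j$, so the symplectic components agree as well. ∎

Applying Corollary 2.3 to the diagram $A$ now gives the main result.

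**Theorem 3.5** (Pridham). *Let $\mathfrak X$ be a strongly quasi-compact derived Artin $N$-stack over $R$, and let $n\in\mathbb Z$. Then both projections*
$$\mathrm{Sp}(\mathfrak X,n)\longleftarrow\mathrm{Comp}(\mathfrak X,n)^{\rm nd}\longrightarrow\mathcal P(\mathfrak X,n)^{\rm nd}$$
*are weak equivalences.* ∎

The projections do not involve the auxiliary operators $K$. They are natural for maps of hypergroupoids inducing étale maps of stacks, by §2 applied to $I\times[1]$. By Proposition 3.4 the left-hand space is independent of the presentation, and hence so are the other two. The Deligne–Mumford form of the theorem in [Pri2, §2] follows in the same way, with the étale diagram $j\mapsto O(X_j)$ of chain CDGAs in place of $B$.
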